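\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The largest complete bipartite subgraph of a point-hyperplane\\ incidence graph in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $m$ points and $n$ hyperplanes in $\R^d$ form $\eps mn$ incidences. For every $d\ge3$ we prove that their incidence graph contains a $K_{r,s}$ with $rs=\Omega_d(\eps^{(d+1)/2}mn)$, provided $m,n\ge C_d\eps^{-(d+1)/2}$. This matches the construction of Apfelbaum and Sharir. It was known for $d=3$, and for $d=4,5$ with logarithmic losses in a smaller range. We also determine the order of magnitude for all other parameters, except within a constant factor of one threshold, across which it can jump.
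\end{abstract}

\section{Introduction}

Let $P$ be a set of $m$ points and $Q$ a set of $n$ hyperplanes in $\R^d$, where $d\ge3$. Joining each point to the hyperplanes through it gives the \emph{incidence graph} $G(P,Q)$. Apfelbaum and Sharir \cite{AS} showed that this graph has $O_d((mn)^{d/(d+1)}+m+n)$ edges if it avoids a fixed complete bipartite graph. More incidences therefore force a flat that holds many points and lies in many hyperplanes. The problem is to say how many.

\begin{definition}
Put $rs(P,Q)=\max\{rs: K_{r,s}\subset G(P,Q)\}$. For $1\le I\le mn$, let $rs_d(m,n,I)$ be the least value of $rs(P,Q)$ over all $m$ points and $n$ hyperplanes in $\R^d$ with at least $I$ incidences. We write $\eps=I/(mn)$.
\end{definition}

Some authors require exactly $I$ incidences; our lower bounds hold for either convention. By duality, $rs_d$ is symmetric in $m$ and $n$.

It is proved in \cite{AS} that $rs_d(m,n,I)=\Omega_d(\eps^{d-1}mn)$ when $m,n\ge C_d\eps^{-(d-1)}$, and that there are configurations with $rs(P,Q)=O_d(\eps^{(d+1)/2}mn)$. The two exponents agree only for $d=3$. Do \cite{Do} obtained
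\begin{align*}
rs_4(m,n,I)&=\Omega\big(\eps^{5/2}mn(\log mn)^{-4}\big)&&\text{for } I\ge C(mn^{2/3}+nm^{3/5}),\\
rs_5(m,n,I)&=\Omega\big(\eps^{3}mn(\log mn)^{-10}\big)&&\text{for } I\ge C(mn^{3/4}+nm^{2/3}),
\end{align*}
by an argument that stops at dimension five. Singer and Sudan \cite{SS} studied the dependence on $d$. Milojevi\'c, Sudakov and Tomon \cite{MST} proved the bound $\eps^{d-1}mn$ over every field and showed that it is sharp when the field may vary. To our knowledge, $d-1$ has remained the best exponent over $\R$ for all $d\ge6$.

We show that the construction of Apfelbaum and Sharir is optimal in every dimension, up to a constant factor.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a constant $C_d$ such that if $I\ge C_d\big(mn^{\frac{d-1}{d+1}}+nm^{\frac{d-1}{d+1}}\big)$, then
\[
rs_d(m,n,I)=\Theta_d\Big(\Big(\frac{I}{mn}\Big)^{\frac{d+1}{2}}mn\Big).
\]
\end{theorem}

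For $d=4,5$ this removes the logarithms from \cite{Do} and weakens the hypothesis. The hypothesis says that $m$ and $n$ exceed a constant times $\eps^{-(d+1)/2}$. Below that size the answer changes, as the following more complete statement shows.

\begin{theorem}\label{thm:full}
For every $d\ge3$ there are constants $c_d,C_d>0$ such that, for $m\le n$,
\[
rs_d(m,n,I)=
\begin{cases}
\Theta_d\big(\lceil I/m\rceil\big)&\text{if } I\le c_d(mn)^{\frac d{d+1}},\\[3pt]
\Theta_d\big(I/m+\min\{\eps^{d+1}m^2n,\ \eps^{\frac{d+1}2}mn\}\big)&\text{if } I\ge C_d(mn)^{\frac d{d+1}}.
\end{cases}
\]
\end{theorem}

Theorem \ref{thm:main} is the case $m\ge C\eps^{-(d+1)/2}$ of Theorem \ref{thm:full}.

Our main tool is a new bound on the number of rich nondegenerate flats, stated in Section \ref{sec:solid}. Section \ref{sec:part} constructs the partition needed for it, and Section \ref{sec:proof} proves it. In Section \ref{sec:all} we deduce Theorem \ref{thm:full} and comment on the range between its two cases.

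\section{Incidence with nondegenerate flats}\label{sec:solid}

We work in real projective space $\PP^k$. All measures have finite support, and $\mu(F)$ is called the \emph{mass} of $F$. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Implied constants depend only on the dimension unless a subscript says otherwise.

Elekes and T\'oth \cite{ET} proved that $m$ points in $\R^d$ determine $O(m^d/t^{d+1}+m^{d-1}/t^{d-1})$ sufficiently nondegenerate hyperplanes with at least $t$ points each. This is the tool used in \cite{AS,Do}. Its second term is too large for our purpose. We replace it by terms that measure how much of the point set lies on a single flat.

\begin{definition}
A flat $F$ is \emph{$\delta$-solid} for $\mu$ if $\mu(F\setminus F')\ge\delta$ for every proper subflat $F'$, including the empty one.
\end{definition}

\begin{theorem}\label{thm:solid}
Let $\mu$ be a probability measure on a real projective space, and let $\beta_l$ be the largest mass of an $l$-flat. For $i\ge0$ and $\delta>0$, the number of $\delta$-solid $i$-flats is
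\[
O_i\Big(\delta^{-1}+\sum_{l=0}^{i-1}\beta_l\,\delta^{\,l-i-2}\Big).
\]
\end{theorem}

If $\mu$ has total mass $M\le1$ instead, rescaling shows that the same bound holds with an extra factor $M$. We will use three elementary facts.

\begin{lemma}\label{lem:basic}
Let $\mu$ be a measure on $\PP^k$ of total mass at most $1$.
\begin{itemize}
\item[(a)] A flat of dimension $i-j$ lies in at most $\delta^{-j}$ of the $\delta$-solid $i$-flats.
\item[(b)] Let $\nu$ be a measure on hyperplanes of total mass at most $\lambda$. Suppose that for each atom $x$ of $\mu$ and each line $\ell\ni x$, the hyperplanes containing $x$ but not $\ell$ have measure at least $\eta$. Then $\beta_l\le\beta_0(\lambda/\eta)^l$ for $0\le l\le k$.
\item[(c)] Any set of atoms can be split into \emph{pieces} so that no proper subflat of the span of a piece holds more than half of its mass, and for each $t$ the pieces of mass at most $t$ have total mass at most $2^kt$.
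\end{itemize}
\end{lemma}

\begin{proof}
(a) The given flat and $j$ independent random points span any particular solid flat containing it with probability at least $\delta^j$.

(b) Let $F$ be a flat of dimension $l\ge1$. By averaging, some hyperplane not containing $F$ holds at least a fraction $\eta/\lambda$ of its mass. Induct on $l$.

(c) Start with the unassigned points. While a proper subflat of their span holds more than half of their mass, keep only the points in it. After at most $k$ rounds we have a piece with at least $2^{-k}$ of the unassigned mass. Repeat. When the first piece of mass at most $t$ is formed, the unassigned mass is at most $2^kt$.
\end{proof}

We also need two known results. The first is the Szemer\'edi--Trotter theorem \cite{ST}: $N$ points have $O(N+N^2/q^2)$ incidences with the lines that contain at least $q\ge2$ of them. The second is a theorem of Lov\'asz \cite{Lov} (see also \cite[Section 5]{RW}). It says that if finitely many lines are cut by a generic hyperplane, the rank of the resulting points is the minimum, over partitions of the lines into groups, of the sum of the projective dimensions spanned by the groups. This has the following consequence.

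\begin{lemma}\label{lem:section}
Given finitely many lines and a generic hyperplane $\Pi$, the lines that meet $\Pi$ in any given $l$-flat can be divided into at most $l+1$ groups, each spanning a flat of dimension at most $l+1$.
\end{lemma}

\section{A partition that respects all flats}\label{sec:part}

\begin{theorem}\label{thm:part}
Let $\mu$ be a measure on a finite set $P\subset\PP^k$ and let $s\ge1$. Then $P$ has a partition into \emph{cells} such that
\begin{itemize}
\item[(P1)] for every hyperplane $y$, the cells that meet $y$ without lying in $y$ have total mass $O(\mu(P)/s)$;
\item[(P2)] every $i$-flat meets $O(s^i)$ cells.
\end{itemize}
\end{theorem}

This is a multilevel polynomial partition in the manner of Guth and Katz \cite{GK}, Matou\v sek and Pat\'akov\'a \cite{MP}, and Walsh \cite{Walsh}. Property (P1) is essentially due to Tidor and Yu \cite{TY}. To get (P2) as well, we have to control the points that lie on several components of a variety.

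We may assume that $P\subset\R^k$ and that $s$ is an integer. Varieties lie in $\C^k$. Walsh \cite[Theorem 1.5]{Walsh} proved that for an irreducible variety $W$ and a nonconstant real polynomial $f$,
\begin{equation}\label{eq:walsh}
W\text{ meets }O\big(\deg W\,(\deg f)^{\dim W}\big)\text{ connected components of }\R^k\setminus Z(f).
\end{equation}
Let $Z$ be the common zero set of some polynomials of degree at most $s$, and let $X$ be a nonempty union of $e$-dimensional irreducible components of $Z$. Let $h_X(D)$ be the dimension of the space of restrictions to $X$ of polynomials of degree at most $D$. By Chardin and Philippon \cite[Corollaire 3]{CP} and Chardin \cite{Ch}, respectively,
\begin{equation}\label{eq:hilbert}
\deg X\binom{D-ks+e}{e}\le h_X(D)\le \deg X\binom{D+e}{e}\qquad(D\ge ks).
\end{equation}
The next lemma is \cite[Theorem 1.1]{Walsh} with weights. We recall the argument.

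\begin{lemma}\label{lem:walsh}
Let $X=V$ be irreducible with $e\ge1$, and let $\mu$ be a measure on $V\cap\R^k$. There is a real polynomial $f$ of degree $O(s)$, not identically zero on $V$, such that each component of $\R^k\setminus Z(f)$ has mass $O(\mu(V)/(s^e\deg V))$.
\end{lemma}

\begin{proof}
The standard monomials of $V$ for a degree-compatible order are closed under division. Halving their exponents gives $h_V(2D+1)\le2^kh_V(D)$. With \eqref{eq:hilbert}, this gives $h_V(D)\gtrsim(D/s)^ks^e\deg V$ for $D\le2ks$. Let $2^J$ be a small constant times $s^e\deg V$ (or $J=0$ if this is below $1$); note that $2^J\lesssim s^k$ by B\'ezout's inequality. For $j<J$, the ham sandwich theorem bisects any $2^j$ measures by a real polynomial of degree $O(1+s2^{(j-J)/k})$ that is not identically zero on $V$. Bisect $J$ times and multiply the polynomials.
\end{proof}

\begin{lemma}\label{lem:smooth}
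There are polynomials $p_1,\dots,p_{k-e},g$ of degree $O(s)$ such that the $p_i$ vanish on $X$, their gradients are independent wherever $g\ne0$, and $g$ is not identically zero on $X$.
\end{lemma}

\begin{proof}
For $e=k$ take $g=1$. Otherwise let $N=\deg X$, and let $J$ be the space of polynomials of degree at most $D=Cs$ that vanish on $X$. Choose generic coordinates $(u,z)\in\C^e\times\C^{k-e}$. It suffices to show that the $z$-gradients of $J$ have full rank at some point of $X$, because then a Jacobian determinant serves as $g$. Suppose they do not.

Over a suitable small ball of values of $u$, the set $X$ consists of $N$ disjoint graphs $z=a_j(u)$, and each $a_j(u)$ is an isolated point of the fibre of $Z$. After passing to a smaller ball, there are continuous nonzero vectors $\xi_j(u)$ with $\xi_j(u)\cdot\nabla_zp(u,a_j(u))=0$ for all $p\in J$. Fix $u_0$ in the ball. The zero-dimensional case of \eqref{eq:hilbert} gives polynomials $L_j(z)$ of degree at most $ks$ that equal $1$ at $a_j(u_0)$ and $0$ at the other $a_i(u_0)$. Choose affine functions $\ell_j(z)$ with $\ell_j(a_j(u_0))=0$ and $\xi_j(u_0)\cdot\nabla\ell_j\ne0$.

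Consider the values and $\xi_i$-derivatives of the $2N$ polynomials $L_j^2$ and $L_j^2\ell_j$ at the points $a_i(u)$. They form a square matrix that is invertible at $u_0$, and hence near $u_0$. So no nontrivial combination of these polynomials with coefficients in $\C[u]$ belongs to $J$. Thus $h_X(D)\ge2N\binom{D-3ks+e}{e}$, which contradicts \eqref{eq:hilbert} for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:part}]
We prove the following by induction on $e$. \emph{If $P\subset Z$, where $Z$ is defined in degree at most $s$, and no component of $Z$ of dimension greater than $e$ meets $P$, then $P$ has a partition satisfying (P1) in which every irreducible variety $W$ meets $O(\deg W\,s^{\dim W})$ cells.} The theorem is the case $Z=\C^k$. For $e=0$ use singletons and B\'ezout's inequality.

Let $e\ge1$ and $Z_0=Z$. Given $Z_a$, let $X_a$ be the union of the $e$-dimensional components of $Z$ contained in $Z_a$. Apply Lemma \ref{lem:smooth} to $X_a$ to get $g_a$ and the tuple $p^{(a)}$, and put $Z_{a+1}=Z_a\cap Z(g_a)$. Each step removes a component from $X_a$. When $X_a$ is empty, put $g_a=1$ and stop. All the $Z_a$ are defined in degree $O(s)$, with a constant independent of $a$. We partition each set $P_a=P\cap(Z_a\setminus Z_{a+1})$ separately.

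To $P_a\setminus X_a$ apply the induction hypothesis with the variety $Z_a$. A point of $P_a\cap X_a$ is a smooth point of $Z(p^{(a)})$, of local dimension $e$. It therefore lies on a unique component of $Z(p^{(a)})$, which is a component $V$ of $X_a$. Let $P_V$ be the set of these points for a given $V$, and take $f_V$ from Lemma \ref{lem:walsh} for $\mu$ restricted to $P_V$. Divide $P_V\setminus Z(f_V)$ according to the components of $\R^k\setminus Z(f_V)$. To $P_V\cap Z(f_V)$ apply the induction hypothesis with the variety $Z_a\cap Z(f_V)$.

A hyperplane either contains $V$ or, by \eqref{eq:walsh}, meets $O(s^{e-1}\deg V)$ of the cells made by $f_V$. In the second case these cells have total mass $O(\mu(P_V)/s)$. The sets we partitioned are disjoint, so summing over them gives (P1).

To count the cells met by $W$, induct on $\dim W$. By B\'ezout's inequality we may ignore $W\cap Z(q)$ for any bounded number of polynomials $q$ of degree $O(s)$ that are not identically zero on $W$. So assume $W\subset Z$, and take the largest $a$ with $W\subset Z_a$. Ignoring $W\cap Z(g_a)$ leaves only points of $P_a$. Those outside $X_a$ meet few enough cells by the induction on $e$. If $W\not\subset Z(p^{(a)})$, we may ignore those in $X_a$. Otherwise $W$ lies in one component of $Z(p^{(a)})$, so its points in $P_a\cap X_a$ belong to a single $P_V$. Now \eqref{eq:walsh} and the induction on $e$ give the bound.
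\end{proof}

\section{Proof of the bound for solid flats}\label{sec:proof}

We begin with the plan. After a projection, the flats are hyperplanes. We give an incidence \emph{type} $r$ if it lies in a flat of codimension two that carries about $1/r$ of the mass of the hyperplane. In a partition with parameter somewhat larger than $r$, the hyperplane is degenerate inside the cells. The theorem in lower dimensions then shows that few of the resulting subflats pass through a point (Step 4). A partition of the dual space shows that many must (Step 3). Comparing the two handles incidences of a single type (Step 5).

Adding up the types would cost a logarithm. To avoid this, we show that very different types rarely share a hyperplane or a point (Steps 6 and 7). An extremal configuration would therefore fall apart into small parts, and one of those would be better than extremal (Step 8).

\begin{proof}[Proof of Theorem \ref{thm:solid}]
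The case of points is clear. Let $k\ge2$, assume the theorem for flats of dimension at most $k-2$, and consider flats of dimension $k-1$. After a generic projection these are hyperplanes in $\PP^k$.

Fix $N$. Let $A$ be the best constant in the theorem for hyperplanes in $\PP^k$ and measures with at most $N$ atoms. Then $A\le N^k$. We show that $A$ cannot be larger than a constant depending only on $k$. Choose $\mu$ and $\eps$ so that the number $n$ of $\eps$-solid hyperplanes satisfies
\[
n\ge\tfrac12A\Phi,\qquad \Phi=\eps^{-1}+\sum_{l\le k-2}\beta_l\eps^{l-k-1}.
\]
Give each of them measure $\nu(y)=1/n$, and put $\beta=\beta_0$. An incidence $(x,y)$ is an \emph{edge} of weight $\mu(x)\nu(y)$, and $|E'|$ denotes the weight of a set of edges. The \emph{degree} of a vertex is the measure of its set of neighbours. We use a small constant $\gamma$ and, in Step 8, a large constant $K$. Implied constants do not depend on $\gamma$, $K$, $A$ or $N$. We suppose that $A$ is large in terms of $\gamma$ and $K$, and seek a contradiction.

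\step{1} We can restrict $\mu$ and $\nu$ to sets $P$ and $Q$, with edge set $E$, so that
\begin{itemize}
\item[(R1)] every degree is $\asymp\eps$, and $|E|\asymp\eps$;
\item[(R2)] every proper subflat of a member of $Q$ has mass at most $\gamma\eps$, and for every line through a point of $P$, the members of $Q$ containing it have measure at most $\gamma\eps$.
\end{itemize}

Indeed, take $\gamma_0$ much smaller than $\gamma$. By Lemma \ref{lem:basic}(c), a $(k-2)$-flat of mass greater than $\gamma_0\eps$ contains an $\Omega(\gamma_0\eps)$-solid flat of some dimension $i\le k-2$. By induction there are $O_{\gamma_0}(\sum_{l\le i}\beta_l\eps^{l-i-2})$ of these; here we used that $\beta_i\gtrsim\gamma_0\eps$ if there are any. Each lies in at most $\eps^{i+1-k}$ of our hyperplanes, by Lemma \ref{lem:basic}(a). So only $O_{\gamma_0}(\Phi)\le n/4$ hyperplanes contain a $(k-2)$-flat of mass greater than $\gamma_0\eps$. Delete them. The remaining hyperplanes of mass greater than $9\eps$ are $8\eps$-solid, so there are at most $A\Phi/8\le n/4$ of them. Delete these too. Edges of weight at least $\eps/2$ remain.

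The set $P_1$ of points of degree greater than $B\eps$ has mass at most $9/B$. A hyperplane with $\mu(y\cap P_1)\ge\eps/10$ is $\eps/20$-solid for the restriction of $\mu$ to $P_1$. There are therefore $O(A\Phi/B)=O(n/B)$ such hyperplanes. For a suitable $B=O(1)$, the edges at $P_1$ weigh at most $\eps/8$. Delete $P_1$.

Let $P_2$ be the set of points $x$ lying on a line $\ell(x)$ such that the hyperplanes containing $\ell(x)$ have measure greater than $\gamma\eps$. Suppose the edges at $P_2$ weigh more than $\eps/8$. Then $\mu(P_2)\gtrsim1$. Hence for $\Omega(\gamma n)$ hyperplanes $y$, the points $x\in P_2$ with $\ell(x)\subset y$ have mass $\Omega(\gamma\eps)$. Take a generic hyperplane $\Pi$ and move each $x\in P_2$ to $\ell(x)\cap\Pi$. By Lemma \ref{lem:section}, an $l$-flat of $\Pi$ now has mass $O(\beta_{l+1})$, and a proper subflat of $y\cap\Pi$ has mass $O(\gamma_0\eps)$. So we have $\Omega(\gamma n)$ distinct $\Omega(\gamma\eps)$-solid flats $y\cap\Pi$ of dimension $k-2$. By induction their number is $O_\gamma(\Phi)$, which is impossible for large $A$. So we may delete $P_2$ and keep weight at least $\eps/4$.

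Finally, repeatedly delete vertices of degree less than $\eps/16$. This costs at most $\eps/8$ and gives (R1) and (R2).

Now $\mu(P)\asymp\nu(Q)\asymp1$, and every member of $Q$ is $\Omega(\eps)$-solid. Lemma \ref{lem:basic}(b) with $l=k$ gives $\beta\eps^{-k}\gtrsim1$. Hence
\begin{equation}\label{eq:n}
\eps n\gtrsim A\beta\eps^{-k}\gtrsim A.
\end{equation}

\step{2} We define types and record some averaging estimates.

Fix $y\in Q$. Remove from $P\cap y$ a heaviest subset that lies in a $(k-2)$-flat, and repeat until nothing is left. If $x$ is removed in a subset of mass $f$, the \emph{type} of $(x,y)$ is the power of two $r$ with $\eps/r\le f<2\eps/r$. By (R2), $r\ge1$. The removed masses do not increase, so for each $y$:
\begin{itemize}
\item[(T1)] the points $x$ with $(x,y)$ of type $r$ are covered by $O(r)$ flats of dimension $k-2$;
\item[(T2)] in any $(k-2)$-flat of $y$, the points $x$ with $(x,y)$ of type at least $r$ have mass less than $2\eps/r$.
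\end{itemize}

Steps 2 to 7 hold for every $\theta\in(0,1/2]$. We write $f\lessapprox g$ if $f\le\theta^{-C}g$, where $C$ depends only on $k$ and on the corresponding constants in the hypotheses. A set of edges is \emph{large} if its weight is $\gtrapprox\eps$. We often pass to a large subset in one of two ways. First, by (R1), we may discard the edges at any set of vertices of measure at most $\theta^C$, for large $C$. Second, suppose a large set is divided into classes, and the classes are assigned numbers $b_c$ with $\sum b_c\lessapprox\eps$. Then the classes of weight $\gtrapprox b_c$ together form a large set. We call this \emph{averaging}.

For $\Delta\subset P$, let $\lambda(\Delta)$ be the measure of the hyperplanes that meet $\Delta$. For $1\le s\le1/\eps$, a partition of $P$ has \emph{scale} $s$ if $\sum_\Delta\mu(\Delta)\lambda(\Delta)\lesssim1/s$. Theorem \ref{thm:part} gives such a partition, by (P1) and because the cells contained in a hyperplane have total mass $O(\eps)$. For the same reason, applying the theorem with parameter $s'/s$ inside each cell turns a partition of scale $s$ into one of scale $s'\le1/\eps$. Write $\Delta_x$ for the cell of $x$. Averaging over the classes $(y,\Delta)$ shows that every large set has a large subset on which
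\begin{equation}\label{eq:dens}
\mu(y\cap\Delta_x)\gtrapprox\eps s\,\mu(\Delta_x).
\end{equation}

We can also apply Theorem \ref{thm:part} to $Q$ in the dual space, with parameter $1\le w\le1/\eps$. Write $\Gamma_y$ for the cell of $y$. The dual of \eqref{eq:dens} says that on a large subset
\begin{equation}\label{eq:dualdens}
\#\{y'\in\Gamma_y: x\in y'\}\gtrapprox\eps w\,|\Gamma_y|.
\end{equation}
On the other hand, let $E'$ be a large set of edges of type at least $r$. We claim that
\begin{equation}\label{eq:partner}
\text{if }\ \#\{y'\in\Gamma_y\setminus\{y\}: x\in y'\}\ge p\,|\Gamma_y|\ \text{ for all }(x,y)\in E',\ \text{ then }\ p\lessapprox1/r.
\end{equation}
To see this, fix $y$ and apply (T2) to each flat $y\cap y'$. Double counting shows that the $E'$-neighbours of $y$ have mass at most $2\eps/(pr)$.

Finally, say that $E'$ has \emph{$(j,L)$-lists} if each point $x$ can be given a list of at most $L$ flats of dimension $k-1-j$ through $x$, so that for every $(x,y)\in E'$ the hyperplane $y$ contains a flat from the list of $x$. Every set has $(k-1,1)$-lists. Put
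\[
z_j(r)=\eps n(\eps r)^j.
\]

\step{3} If a large set $E'$ of edges of type at least $r$ has $(j,L)$-lists with $j\ge1$, then $L\gtrapprox z_j(r)$.

Indeed, write $L=\eps nw_0^{-j}$. Some point is in $\gtrapprox\eps n$ edges of $E'$, so some listed flat lies in $\gtrapprox w_0^j$ hyperplanes. Lemma \ref{lem:basic}(a) gives $w_0\lessapprox1/\eps$. Partition $Q$ with parameter $w=\max(1,\theta^Cw_0)\le1/\eps$, where $C$ is large, using a single cell if $w=1$.

The hyperplanes containing a listed flat form a $j$-flat in the dual space. If $w>1$, then by (P2) the $E'$-neighbours of a point meet $O(Lw^j)=O(\theta^C\eps n)$ cells. So for most of $E'$, the cell $\Gamma_y$ has a second member through $x$. If $w=1$, this holds for every edge, by \eqref{eq:n}. Now \eqref{eq:dualdens} and \eqref{eq:partner} give $\eps w\lessapprox1/r$. Hence $w_0\lessapprox1/(\eps r)$, as required.

In particular, taking $(k-1,1)$-lists and using \eqref{eq:n}, we see that
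\begin{equation}\label{eq:range}
r\lessapprox1/\eps\quad\text{whenever the edges of type at least $r$ form a large set.}
\end{equation}

\step{4} Hyperplanes that are heavy inside the cells give short lists. To be precise, take a partition of scale $s$, and split each set $y\cap\Delta$ into pieces by Lemma \ref{lem:basic}(c). Let $E'$ be a large set on which
\[
\mu(y\cap\Delta_x)\gtrapprox v:=G\eps s^{1-k}.
\]
Then there are $j\in\{0,\dots,k-1\}$ and a large subset $E''$ on which the piece containing $x$ has mass $\gtrapprox v$ and spans a flat of dimension $k-1-j$. Moreover, with $L_0=z_j(s)/(AG)$:
\begin{itemize}
\item[(a)] if $j=0$, then $G\lessapprox1$;
\item[(b)] if $j\ge1$, then $E''$ has $(j,L)$-lists with $L\lessapprox L_0$;
\item[(c)] if $j\ge1$ and $\mu(\Delta_x)\lessapprox s^{-k}$ on $E'$, then also $L\lessapprox L_0^{1/2}+L_0/G$.
\end{itemize}

Indeed, pass to a large subset on which $\lambda(\Delta_x)\lessapprox1/s$, \eqref{eq:dens} holds, and the piece containing $x$ has mass $\gtrapprox\mu(y\cap\Delta_x)$ and spans a flat of a fixed dimension $i=k-1-j$. Fix a cell $\Delta$ met by this subset. Put $u=\mu(\Delta)$, let $\bar\mu$ be the normalized restriction of $\mu$ to $\Delta$, and set
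\[
\delta=\max(\eps s,\,v/u),\qquad b=\beta(\eps s)^{-i}/v.
\]
By \eqref{eq:n}, $b=\beta\eps^{-k}(\eps s)^j/G\lesssim L_0$. By Lemma \ref{lem:basic}(b), applied to the hyperplanes meeting $\Delta$, every $l$-flat has $\bar\mu$-mass $\lessapprox\beta(\eps s)^{-l}/u$.

Let $F$ be the span of one of the pieces in question. That piece has mass $\gtrapprox\mu(y\cap\Delta)\ge\mu(F\cap\Delta)$. So $F$ is $t$-solid for $\bar\mu$ with $t\gtrapprox\bar\mu(F)$. Also $\delta\lessapprox\bar\mu(F)\lessapprox b\delta$, and in particular $b\gtrapprox1$. Group the distinct flats $F$ by dyadic values of $\bar\mu(F)$ and count each group with Theorem \ref{thm:solid}. The theorem is available with a constant $A_j$, where $A_0=A$, and $A_j=O(1)$ for $j\ge1$ by induction. We get
\[
\sum_F\bar\mu(F)\lessapprox A_j\Big(\log(2+b)+\sum_{l<i}\frac{\beta(\eps s)^{-l}}{u}\,\delta^{\,l-i-1}\Big)
\lessapprox A_j\Big(b^{1/2}+b\,\frac{\eps s}{\delta}\Big)\lessapprox A_jb.
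\]
The left side is the average, over $x\in\Delta$, of the number of flats $F$ through $x$. Take these flats as the list of $x$, and discard the points whose lists exceed the bound by a factor $\theta^{-C}$. This proves (b). In case (c) we have $\delta\ge v/u\gtrapprox G\eps s$, which gives the stronger bound. If $j=0$, the lists consist of the hyperplanes themselves, so some list has length $\gtrapprox\eps n$. Then $\eps n\lessapprox AL_0=\eps n/G$, which is (a).

\step{5} Every large set of edges of type $r$ has a large subset with $(j,L)$-lists, where $j\ge1$ and $L\lessapprox z_j(r)/A$.

Indeed, let $r\le s\le1/\eps$ and take the partition of Theorem \ref{thm:part}. By (T1) and (P2), the neighbours of $y$ of type $r$ meet $O(rs^{k-2})$ cells. Averaging gives a large subset on which
\begin{equation}\label{eq:gain}
\mu(y\cap\Delta_x)\gtrapprox(s/r)\,\eps s^{1-k}.
\end{equation}
Choose $s=\theta^{-C}r$, with $C$ so large that Step 4(a) cannot occur for $G=s/r$. Then Step 4(b) proves the claim. If this $s$ exceeds $1/\eps$, use $(k-1,1)$-lists instead, since then $z_{k-1}(r)\gtrapprox\eps n\gtrsim A$.

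Comparing with Step 3 gives $A\lessapprox1$. Apply this to the set $E_r$ of all edges of type $r$, with $\theta=\min(1/2,|E_r|/\eps)$. We obtain a constant $c>0$, depending only on $k$, such that
\begin{equation}\label{eq:rare}
|E_r|\lesssim A^{-c}\eps\quad\text{for every }r.
\end{equation}

In the next two steps, $E'$ is a large set of edges of type $r$, and $T\ge1$. An edge is \emph{late} if its type is at least $Tr$.

\step{6} Suppose that at every hyperplane used by $E'$, at least a tenth of the weight is on late edges. Then $\min(T,r)\lessapprox1$.

Indeed, the late edges form a large set, so $Tr\lessapprox1/\eps$ by \eqref{eq:range}. Put $w=1/(\eps rT^{1/2})$. Then $w\gtrapprox T^{1/2}$, so we may assume $w\ge1$. Partition $Q$ with parameter $w$.

Suppose that half of $E'$ lies in cells with more than $\theta^{-C}/(\eps w)$ members, where $C$ is large. The late edges at those cells then form a large set. On a large subset of it \eqref{eq:dualdens} holds with a left side of at least $2$. By \eqref{eq:partner}, $\eps w\lessapprox1/(Tr)$, which means $T\lessapprox1$. So we may assume that on $E'$
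\[
|\Gamma_y|\lessapprox1/(\eps w)=rT^{1/2}.
\]

By Step 5, we may also assume that $E'$ has $(j,L)$-lists with $j\ge1$ and $L\lessapprox z_j(r)$. Assign to each edge a listed flat $F\subset y$. By (P2), the edges at a point $x$ fall into $O(Lw^j)\lessapprox\eps nT^{-j/2}$ classes $(F,\Gamma_y)$. By averaging, we may assume that for each edge the flat $F$ lies in at least $q$ members of $\Gamma_y$, where $q\gtrapprox T^{j/2}$. We may assume $q\ge2$, since otherwise $T\lessapprox1$.

If $j\ge2$, then \eqref{eq:partner} applies with $p\gtrapprox T/(rT^{1/2})$ and gives $T\lessapprox1$. If $j=1$, then $F$ is dual to a line through $y$ that contains at least $q$ members of $\Gamma_y$. By the Szemer\'edi--Trotter theorem, a member of the cell lies on $O(1+|\Gamma_y|/q^2)\lessapprox1+rT^{-1/2}$ such lines on average. By (T2), each line accounts for $E'$-neighbours of $y$ of mass at most $2\eps/r$. Hence $\eps\lessapprox|E'|\lessapprox\eps(r^{-1}+T^{-1/2})$, as required.

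\step{7} Define $r_j$ by $z_j(r_j)=1$, and let $R=\min_{1\le j\le k-1}\max(r/r_j,r_j/r)$. Suppose that at every point used by $E'$, at least a tenth of the weight is on late edges. Then $\min(T,R)\lessapprox1$.

Indeed, put $U=\min(T,R)^{1/3^k}$ and $s_l=rU^{3^l}$ for $0\le l\le k-1$. We are done as soon as $U\lessapprox1$. As before $Tr\lessapprox1/\eps$, and $s_l\le rT^{1/3}$, so we may assume that $s_l\le1/\eps$. Take the partition of Theorem \ref{thm:part} with parameter $s_0$, and refine it successively as in Step 2 to get nested partitions of scales $s_0,\dots,s_{k-1}$.

We first show that the cells are light. Fix $s=s_l$. Suppose the edges of $E'$ with $\mu(\Delta_x)\ge Bs^{-k}$ make up at least $1/(2k)$ of $E'$. The late edges at the same points form a large set, and by \eqref{eq:dens} Step 4 applies to a large subset of it with $G=B$. If $j=0$, then $B\lessapprox1$. If $j\ge1$, Steps 3 and 4(b) give $z_j(Tr)\lessapprox z_j(s)/B$, and again $B\lessapprox1$. So after discarding at most half of $E'$, we may assume that $\mu(\Delta_x)\lessapprox s_l^{-k}$ at every level $l$.

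Now apply Step 4 at the levels $0,1,\dots,k-1$ in turn, each time to the large subset obtained before. Call the resulting codimensions $j_0,\dots,j_{k-1}$. At level $0$ we can take $G=U$, by \eqref{eq:gain}. A piece obtained at level $l$ has mass $\gtrapprox\eps s_l^{1-k}$. By (P2) it meets $O((s_{l+1}/s_l)^{k-1-j_l})$ cells of the next level. Averaging over these cells shows that at level $l+1$ we can take
\[
G=(s_{l+1}/s_l)^{j_l}.
\]
If some $j_l$ is zero, Step 4(a) at the first such level gives $U\lessapprox1$. Otherwise all $k$ numbers $j_l$ lie in $\{1,\dots,k-1\}$, so $j_{l+1}\le j_l$ for some $l$.

Write $j=j_{l+1}$, $\rho=s_{l+1}/r$ and $z=z_j(r)=(r/r_j)^j$. At level $l+1$ we have $G\ge\rho^{2j/3}$, so $L_0\le z\rho^{j/3}$ and $L_0/G\le z\rho^{-j/3}$. Steps 3 and 4(c) give
\[
z\lessapprox z^{1/2}\rho^{j/6}+z\rho^{-j/3}.
\]
Thus either $U\le\rho\lessapprox1$, or $z\lessapprox\rho^{j/3}$. Lists are nonempty, so Step 4(b) also gives $z\gtrapprox\rho^{-j/3}$. In the second case we therefore have $R\lessapprox\rho^{1/3}\le R^{1/9}$, and so $R\lessapprox1$.

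\step{8} The configuration has a small part that contradicts the choice of $A$.

For a vertex $v$, let $t(v)$ be the largest integer $t$ such that at least a tenth of the weight at $v$ is on edges of type at least $2^t$. By \eqref{eq:rare}, we can divide the nonnegative integers into at most $K+1$ intervals so that the types $2^t$ from each interval carry weight at most $2|E|/K$. Call an edge $(x,y)$ of type $2^t$ \emph{good} if $t$, $t(x)$ and $t(y)$ lie in the same interval.

The edges with $t>t(x)$ or $t>t(y)$ weigh at most $|E|/5$. Any other edge that is not good has an endpoint $v$ with $t(v)$ in a later interval than $t$. Let $D(t)$ be the distance from $t$ to the set formed by the numbers $\log_2r_j$ and the left ends of the intervals, one of which is $0$. Apply Steps 6 and 7 with $T=2^{D(t)}$, choosing $\theta$ as for \eqref{eq:rare}. They show that the edges of this kind with type $2^t$ weigh $O(2^{-cD(t)}\eps)$, after decreasing $c$ if necessary. By \eqref{eq:rare}, their total weight is
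\[
\lesssim\eps\sum_t\min\big(A^{-c},2^{-cD(t)}\big)\lesssim KA^{-c/2}\eps.
\]
So the good edges weigh at least $|E|/2$.

In the graph of good edges, repeatedly delete vertices of degree less than $|E|/8$. Some edges survive. Take a connected component of what remains, with vertex sets $P'$ and $Q'$ and weight $M\eps$. Its types all come from one interval, so $M\lesssim1/K$. Its degrees are $\asymp\eps$, so $\mu(P')\asymp\nu(Q')\asymp M$.

Let $\mu'$ be the normalized restriction of $\mu$ to $P'$. By (R2), the members of $Q'$ are $\delta$-solid for $\mu'$ with $\delta\asymp\eps/M$. By (R2) and Lemma \ref{lem:basic}(b), every $l$-flat has $\mu'$-mass $O(\beta M^{-1}\delta^{-l})$. The case $l=k$ gives $\delta^{-1}\lesssim\beta M^{-1}\delta^{-k-1}$. The definition of $A$ and \eqref{eq:n} now give
\[
Mn\lesssim\#Q'\lesssim A\beta M^{-1}\delta^{-k-1}\asymp M^kA\beta\eps^{-k-1}\lesssim M^kn.
\]
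Since $k\ge2$, this forces $M\gtrsim1$, which is false for large $K$.
\end{proof}

\section{Proof in all dimensions}\label{sec:all}

For the lower bound we follow the idea of \cite{AS,Do}: a degenerate hyperplane is replaced by a subflat, and dually a degenerate point by a line. We stop when neither side is degenerate and apply Theorem \ref{thm:solid}.

A \emph{weighted configuration} in $\PP^k$ is a pair of measures $\mu,\nu$ on points and hyperplanes, each of total mass at most $1$. Weights and degrees are defined as in Section \ref{sec:proof}. The \emph{density} is the total weight of the edges, and $rs(\mu,\nu)$ is the largest weight of a complete bipartite subgraph.

\begin{proposition}\label{prop:reduce}
For a weighted configuration of density $\eps>0$ in $\PP^k$, where $k\ge1$, one of the following holds.
\begin{itemize}
\item[(i)] There are a point $x$ and a hyperplane $y$, both of degree $\gtrsim\eps$, with $\mu(x)\nu(y)\gtrsim\eps^{k+1}$.
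\item[(ii)] We have $k\ge2$, and there is a weighted configuration $(\mu',\nu')$ in $\PP^{k-1}$ of density $\gtrsim\eps$ with $rs(\mu',\nu')\le rs(\mu,\nu)$. On at least one of the two sides, the largest atom has not increased.
\end{itemize}
\end{proposition}

\begin{proof}
If $k=1$, the incidence graph is a matching. Some edge has both degrees at least $\eps/3$, and this gives (i).

Let $k\ge2$. Call a hyperplane $y$ \emph{degenerate} if it contains a $(k-2)$-flat of mass greater than $\mu(y)/32$, and define degenerate points dually. Suppose the edges at degenerate hyperplanes weigh at least $\eps/4$. Keep only these hyperplanes, replace each by such a flat, and project generically to $\PP^{k-1}$. The points stay distinct and the projection creates no incidences, so (ii) holds. The dual argument applies if the edges at degenerate points weigh at least $\eps/4$.

Otherwise delete all degenerate vertices, keeping weight at least $\eps/2$. Then repeatedly delete any vertex whose degree is below $(d_0+\eps)/16$, where $d_0$ is its original degree. This costs at most $\eps/4$. In what remains, a hyperplane of degree $t$ is $t/2$-solid, and $t\ge\eps/16$. Dually, the hypothesis of Lemma \ref{lem:basic}(b) holds with $\eta=\eps/32$, so $\beta_l\lesssim\beta_0\eps^{-l}$.

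By Theorem \ref{thm:solid}, the number of hyperplanes with degree in $[t,2t]$ is $O(\sum_{l\le k-1}\beta_lt^{l-k-1})$; the term $t^{-1}$ is absorbed because $\beta_{k-1}\ge t$ if there are any. Let $\alpha$ be the largest remaining atom of $\nu$. Summing over dyadic $t\gtrsim\eps$ gives
\[
\eps\lesssim\alpha\sum_{l\le k-1}\beta_l\eps^{l-k}\lesssim\alpha\beta_0\eps^{-k},
\]
which is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Some point lies on at least $\lceil I/m\rceil$ hyperplanes, which gives the first lower bound.

\step{1} The second lower bound holds.

Indeed, start with the uniform measures on $P$ and $Q$, and apply Proposition \ref{prop:reduce} until (i) holds, say in dimension $k$. The stars at $x$ and $y$ show that
\[
rs(P,Q)\gtrsim\eps\max(\mu(x),\nu(y))\,mn,\qquad\text{where}\quad\mu(x)\nu(y)\gtrsim\eps^{k+1}.
\]
If $k=d$, then $1/(mn)\gtrsim\eps^{d+1}$, which is excluded by $I\ge C_d(mn)^{d/(d+1)}$. If $k=d-1$, one of $\mu(x),\nu(y)$ is at most $1/m$. The other is then $\gtrsim\eps^dm$, so $rs(P,Q)\gtrsim\eps^{d+1}m^2n$. If $k\le d-2$, then $rs(P,Q)\gtrsim\eps^{1+(k+1)/2}mn\ge\eps^{(d+1)/2}mn$.

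\step{2} We describe the configurations for the upper bounds. They are variants of the lattice construction in \cite{AS,ET}.

Write $[p]=\{1,\dots,p\}$. Let $\mathcal E_k(p,q)$ consist of the points $[p]^{k-1}\times[kpq]$ in $\R^k$ and the hyperplanes
\[
x_k=a_1x_1+\dots+a_{k-1}x_{k-1}+b,\qquad a_i\in[q],\quad b\in[pq].
\]
It has $kp^kq$ points and $pq^k$ hyperplanes, and each hyperplane contains $p^{k-1}$ points. A $j$-flat inside one of the hyperplanes contains at most $p^j$ points and lies in at most $q^{k-1-j}$ hyperplanes. So $rs\le\max(p,q)^{k-1}$.

At the cost of one dimension we can \emph{copy} every point $u$ times: replace $x$ by $\{x\}\times[u]$ and $y$ by $y\times\R$. Dually, we can copy every hyperplane. Copying multiplies both the number of incidences and $rs$ by $u$. We can also add points and hyperplanes that take part in no incidence.

If $I\le n$, pass $I$ hyperplanes through one point each, as evenly as possible. Then $rs=\lceil I/m\rceil$, which proves both upper bounds. From now on $I>n$.

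\step{3} The first upper bound holds.

Indeed, let $p=\lceil(2I/n)^{1/(d-1)}\rceil$ and $q=\lceil(2dI/m)^{1/(d-1)}\rceil$. Then $(pq)^d\lesssim(I^2/mn)^{d/(d-1)}$, so $(pq)^d\le I$ if $c_d$ is small. Take $\lceil I/(pq)^d\rceil$ generic translates of $\mathcal E_d(p,q)$. They have at least $I$ incidences, at most $2dI/q^{d-1}\le m$ points, and at most $2I/p^{d-1}\le n$ hyperplanes. Also $rs\le q^{d-1}\lesssim I/m$.

\step{4} The second upper bound holds.

Indeed, let $c$ be a small constant. If $\eps>c$, the trivial bound $mn$ suffices, so assume $\eps\le c$.

Suppose $m\ge c\,\eps^{-(d+1)/2}$. Take $k=d-2$ and $p=q=\lfloor(4k\eps)^{-1/2}\rfloor$. Then $kp^{k+1}\le\eps^{-(d-1)/2}\le m$. Copy the points and the hyperplanes of $\mathcal E_k(p,p)$ as often as $m$ and $n$ allow. The result lies in $\R^d$ and has at least $mn/(4kp^2)\ge I$ incidences. It satisfies $rs\le mn\,p^{-(d+1)}\lesssim\eps^{(d+1)/2}mn$, which is $O(\eps^{d+1}m^2n)$ in this range.

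Suppose $m<c\,\eps^{-(d+1)/2}$. Take $k=d-1$, $p=\lceil(2\eps m)^{1/(k-1)}\rceil$ and $q=\lfloor m/(kp^k)\rfloor$. Since $p\lesssim c^{1/(k-1)}/\eps$, we have $q\ge1$ and $pq\asymp1/\eps$. The number of hyperplanes of $\mathcal E_k(p,q)$ is $\asymp\eps^{-d}/m$, which is at most $n$ because $\eps^{d+1}mn\ge C_d^{d+1}$. Copy them as often as $n$ allows. This gives at least $n/2$ hyperplanes in $\R^d$, each containing $p^{k-1}\ge2\eps m$ points, and
\[
rs\le n\Big(\frac{p^{2k-2}}{(pq)^k}+\frac1{pq}\Big)\lesssim\eps^{d+1}m^2n+I/m.
\]
In this range $\eps^{d+1}m^2n$ is the smaller term of the minimum, so the proof is complete.
\end{proof}

\begin{remark}
Theorem \ref{thm:full} leaves out only the range $I\asymp(mn)^{d/(d+1)}$. There $rs_d$ lies between the two stated values, by monotonicity in $I$. No single order of magnitude can cover this range in general: for $m=n$ the function rises from about $n^{(d-1)/(d+1)}$ to about $n$ while $I$ changes by a constant factor. A similar jump over varying fields was found in \cite{MST}. We do not know its exact location. Our proof uses the real numbers through Theorem \ref{thm:part}. In view of Lewko's recent Szemer\'edi--Trotter theorem over arbitrary fields \cite{Lew}, it is natural to ask whether Theorem \ref{thm:full} holds in all fields of characteristic zero.
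\end{remark}

\end{document}
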